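\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{titlesec,indentfirst}
\usepackage[hidelinks]{hyperref}
\titleformat{\section}{\normalfont\scshape\centering}{\thesection.}{0.5em}{}
\titleformat{\subsection}{\small\scshape\centering}{\thesubsection.}{0.5em}{}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}

\title{\Large\textbf{Aggregate Convexity in Risk Sharing: A Short Proof by Swapping Allocations}}
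\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Melnikov proved, under four sets of hypotheses, that risk sharing among a continuum of agents has a convex value function even when no agent has convex preferences. We obtain all four cases from one short argument, in which two allocations are swapped on half of the agents. The proof uses neither Lyapunov's convexity theorem nor Aumann integration, and makes no appeal to the theory of law invariant risk measures. It also gives a stronger result: a finite value function is convex and has the Lebesgue property as soon as a non-null set of agents have preferences that are continuous from above.
\end{abstract}

\section{Introduction}

When a loss is divided among a large population, the population as a whole may value diversification although none of its members does. Let the agents form a non-atomic measure space $(A,\mathscr{A},\mu)$, and let agent $a$ assess losses with a possibly non-convex risk measure $\varrho_a$. The least total risk at which the population can carry a loss $\X$ is
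\begin{equation}\label{eq:value}
V(\X)=\inf\left\{\int_A\varrho_a(X_a)\,\mu(da):\int_A X_a\,\mu(da)=\X\right\}.
\end{equation}
This is the integral infimal convolution $\Box_{a\in A}\varrho_a\mu(da)$ of \cite{general}.

The main theorem of Melnikov \cite{melnikov} says that $V$, when finite, is a convex risk measure in four situations. First, on a finite probability space, the acceptance set of $V$ is identified with the closure of an Aumann integral, to which Richter's theorem \cite{richter} applies. Second, for a common positively homogeneous preference with the Lebesgue property, $V$ is identified with the minimal measure of Wang \cite{wang}. Third, for consistent preferences with the Lebesgue property, the problem is reduced to a common belief and then approximated by problems of the first kind. This step uses martingale convergence and two theorems of Mao and Wang \cite{maowang}. Fourth, for saturated $\mu$, Richter's theorem is replaced by a theorem of Sun and Yannelis \cite{sun}. We know of no other proof in the literature.

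All four situations fall under the following statement.

\begin{mainthm}\label{thm:intro}
Let $V$ be finite. If $\varrho_a$ is continuous from above for all $a$ in a set of positive measure, or if $\mu$ is saturated, then $V$ is a convex risk measure. In the former case $V$ also has the Lebesgue property.
\end{mainthm}

To see why, take allocations of $\X$ and $\Y$, and swap them on some set of agents. The sum of their total risks does not change, whichever set is used. If we group agents with nearly equal $X_a-Y_a$ and swap on half of each group, both new allocations distribute $(\X+\Y)/2$ up to a small error. The agents with continuous preferences absorb this error at vanishing cost. Under saturation the error can be made zero.

The ingredients have well-known ancestors. Our approximate halving lemma is a variant of Uhl's approximate Lyapunov theorem \cite{uhl}, and rests on the classical idea of approximation by step functions; see Diestel and Uhl \cite[Chapter IX]{diestel}. Exact halving under saturation is known; see Kingman and Robertson \cite{kingman}, Khan and Sagara \cite{khan}, and Greinecker and Podczeck \cite{greinecker}. We prove it by the extreme point method of Lindenstrauss \cite{lindenstrauss}. Letting a coalition absorb an approximation error is a familiar device in the theory of the core; see, for example, Evren and H\"usseinov \cite{evren}. Uhl's theorem has also been applied to non-convex risk-constrained optimization by Kalogerias and Pougkakiotis \cite{kalogerias}. Our contribution is to combine the swap with a bound on the error by a sequence decreasing to zero, which makes consistency and positive homogeneity unnecessary. Both halving lemmas are proved in full.

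We fix notation in \S\ref{sec:framework}. Theorem \ref{thm:intro} is restated in \S\ref{sec:convexity} as Theorem \ref{thm:main}, where we deduce the four cases and show that its hypotheses cannot simply be dropped. Its proof is Appendix \ref{sec:proof}, which can be read directly after \S\ref{sec:framework}. In \S\ref{sec:formulas} we recover the two formulas for $V$ that accompany the convexity theorem in \cite{melnikov}.

\section{The Framework}\label{sec:framework}

We work in the setting of \cite{general,melnikov}. The measure space $(A,\mathscr{A},\mu)$ is complete and non-atomic, with $0<\mu(A)<\infty$. By Sierpi\'nski's theorem, every measurable set then splits into two measurable halves of equal measure. A \emph{coalition} is a measurable set of positive measure. We call $\mu$ \emph{saturated} if there is no coalition on which the trace of $\mathscr{A}$ is countably generated modulo null sets.

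The probability space $(\Omega,\mathscr{F},\PP)$ is separable, so that $L^p=L^p(\PP)$ is separable for $p=1,2$. We write $\langle\X,H\rangle=\EE^{\PP}(\X H)$. The notation $\W_n\downarrow0$ means that $(\W_n)$ is a sequence in $L^\infty$ decreasing almost surely to zero.

\subsection{Allocations}

\begin{definition}
An allocation is a family $X=(X_a)_{a\in A}$ in $L^\infty$. It is measurable (respectively, Gelfand integrable) if $a\mapsto\langle X_a,H\rangle$ is measurable (respectively, integrable) for all $H\in L^1$.
\end{definition}

The Gelfand integral $I(X)=\int_AX_a\,\mu(da)$ is the unique element of $L^\infty$ with
\[
\langle I(X),H\rangle=\int_A\langle X_a,H\rangle\,\mu(da)\qquad(H\in L^1).
\]
If $X$ is measurable and $\xi\in L^2$, Parseval's identity in a countable orthonormal basis shows that $a\mapsto\|X_a-\xi\|_2$ is measurable. Thus $X$ is a Borel measurable map into the separable space $L^2$.

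\subsection{Risk Measures}

A \emph{risk measure} is a monotone, cash additive map $\varrho:L^\infty\to\mathbb{R}$. Equivalently, for all $\X,\Y\in L^\infty$ and $c\in\mathbb{R}$,
\begin{equation}\label{eq:risk}
\X\le\Y+c\quad\Longrightarrow\quad\varrho(\X)\le\varrho(\Y)+c.
\end{equation}
In particular, $\varrho$ is $1$-Lipschitz for $\|\cdot\|_\infty$. It is \emph{continuous from above} if $\varrho(\X+\W_n)\to\varrho(\X)$ whenever $\X\in L^\infty$ and $\W_n\downarrow0$. It has the stronger \emph{Lebesgue property} if $\varrho(\X_n)\to\varrho(\X)$ whenever $\X_n\to\X$ in probability and $\sup_n\|\X_n\|_\infty<\infty$. It is \emph{coherent} if it is convex and positively homogeneous.

\subsection{The Value Function}

Preferences are given by risk measures $(\varrho_a)_{a\in A}$ such that $a\mapsto\varrho_a(X_a)$ is measurable for every measurable allocation $X$. The total risk of $X$ is
\[
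R(X)=\int_A\varrho_a(X_a)\,\mu(da),
\]
read as $+\infty$ if the positive part of the integrand is not integrable. The infimum in \eqref{eq:value} is over Gelfand integrable allocations, and $V$ is \emph{globally finite} if it is real-valued.

Call a Gelfand integrable $X$ \emph{admissible} if $a\mapsto\varrho_a(X_a)$ is integrable. If $V$ is globally finite, then $R(X)\ge V(I(X))>-\infty$ for every Gelfand integrable $X$. The infimum in \eqref{eq:value} may then be restricted to admissible allocations.

\section{Convexity of the Value Function}\label{sec:convexity}

\begin{theorem}\label{thm:main}
Let $V$ be globally finite, and suppose one of these conditions is met.
\begin{enumerate}
\item[\upshape(a)] There is a coalition $C$ such that $\varrho_a$ is continuous from above for all $a\in C$.
\item[\upshape(b)] The measure $\mu$ is saturated.
\end{enumerate}
Then $V$ is a convex risk measure. Under {\upshape(a)}, it has the Lebesgue property.
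\end{theorem}

We prove Theorem \ref{thm:main} in Appendix \ref{sec:proof}.

\subsection{Recovering the Four Cases}

\begin{corollary}[Melnikov \cite{melnikov}]\label{cor:four}
A globally finite $V$ is a convex risk measure in each of the following cases.
\begin{enumerate}
\item The $\sigma$-algebra $\mathscr{F}$ is finite.
\item All agents share one positively homogeneous risk measure with the Lebesgue property. Here $V$ is coherent and has the Lebesgue property.
\item Every $\varrho_a$ has the Lebesgue property, $a\mapsto\varrho_a(0)$ is integrable, $\PP$ is non-atomic, and $A$ splits into finitely many coalitions $B$, on each of which all preferences are consistent with second order stochastic dominance under some $\QQ_B\sim\PP$. Here $V$ has the Lebesgue property.
\item The measure $\mu$ is saturated.
\end{enumerate}
\end{corollary}

\begin{proof}
In case 1, $\W_n\downarrow0$ forces $\|\W_n\|_\infty\to0$, so every risk measure is continuous from above. Hence (a) holds with $C=A$ in cases 1--3, while case 4 is (b). In case 2, rescaling allocations shows that $V$ is positively homogeneous.
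\end{proof}

\subsection{Discussion of the Hypotheses}

Of the hypotheses listed in case 3, only the Lebesgue property was used. Each agent may therefore hold a different belief, and preferences need not be law invariant. It also follows that, for non-atomic $\mu$, the convexity hypothesis in the second welfare theorem of \cite[\S8]{melnikov} is implied by the other hypotheses of that theorem.

It is pointed out in \cite[Appendix C]{melnikov} that convexity of the weak-star closure of an acceptance set does not imply convexity of the set, even under the Lebesgue property. We avoid this obstacle because our errors are dominated by a sequence $\W_n\downarrow0$, which is much stronger than weak-star convergence to zero.

Non-atomicity alone is not enough, as the next example shows. It is in the spirit of the usual counterexamples to Lyapunov's theorem in infinite dimensions (cf.\ \cite[Chapter IX]{diestel}). Here and below, a \emph{sign} is a measurable function $s:A\to\{-1,1\}$.

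\begin{example}
Let $\mu$ be Lebesgue measure on $[0,1]$, and let $\Omega=\{1,2,\dots\}$ with $\PP(\{k\})=2^{-k}$. Choose signs $(f_k)$ that are $L^1(\mu)$-dense in the set of all signs. Put $D_a(k)=f_k(a)$ and
\[
\varrho_a(\X)=\min_{\sigma=\pm1}\ \sup_k\big(\X(k)+\sigma f_k(a)\big).
\]
This is a measurable family of risk measures, each continuous along bounded increasing sequences. The bounds $\X(1)-1\le\varrho_a(\X)\le\|\X\|_\infty+1$ pass to $V$, which is therefore globally finite. Since $\varrho_a(\pm D_a)\le0$, we have $V(\pm I(D))\le0$. Now let $I(X)=0$, and let $s$ be a sign such that $s(a)$ attains the minimum defining $\varrho_a(X_a)$. Then
\[
R(X)\ge\sup_k\int_A\big(X_a(k)+s(a)f_k(a)\big)\,\mu(da)=\sup_k\int_Asf_k\,d\mu=1.
\]
So $V(0)\ge1$, and $V$ is not convex.\qed
\end{example}

\section{Two Formulas for the Value Function}\label{sec:formulas}

The formulas in this section are due to Melnikov \cite[\S4, \S7]{melnikov}. They play no part in the proof of Theorem \ref{thm:main} or Corollary \ref{cor:four}.

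\subsection{The Minimal Measure}

In \cite{melnikov}, case 2 is stated together with an identification of $V$ with Wang's minimal measure \cite{wang},
\[
\Psi_\varrho(\X)=\inf\Big\{\sum_{i=1}^N\varrho(\X_i):N\ge1,\ \X_i\in L^\infty,\ \sum_{i=1}^N\X_i=\X\Big\}.
\]
We include it for completeness, following the original argument with the Hahn--Banach theorem in place of a dual representation.

\begin{proposition}
Let $\varrho$ be a positively homogeneous risk measure with the Lebesgue property. Then the constant family $\varrho_a=\varrho$ is measurable, and $V=\Psi_\varrho$.
\end{proposition}

\begin{proof}
Each map $\xi\mapsto\varrho((\xi\wedge m)\vee(-m))$ is continuous on $L^2$. Composing with a measurable allocation and letting $m\to\infty$ gives measurability.

If $\X=\sum_{i=1}^N\X_i$, partition $A$ into coalitions $A_1,\dots,A_N$ and give $\X_i/\mu(A_i)$ to the members of $A_i$. The total risk is $\sum_i\varrho(\X_i)$, so $V\le\Psi_\varrho$.

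Conversely, fix $\X$ with $\Psi_\varrho(\X)>-\infty$. Since $\Psi_\varrho(\X)-\varrho(\X-\Y)\le\Psi_\varrho(\Y)\le\varrho(\Y)$, the functional $\Psi_\varrho$ is real-valued. It is sublinear, as decompositions can be concatenated and rescaled. Take a linear $\ell\le\Psi_\varrho$ with $\ell(\X)=\Psi_\varrho(\X)$. The bounds $-\varrho(-\Y)\le\ell(\Y)\le\varrho(\Y)$, together with $\varrho(0)=0$ and the Lebesgue property, show that $\ell$ is bounded and that $E\mapsto\ell(\mathbf{1}_E)$ is countably additive. By the Radon--Nikod\'ym theorem, $\ell=\langle\cdot,H\rangle$ for some $H\in L^1$. Hence $I(X)=\X$ implies $R(X)\ge\int_A\ell(X_a)\,\mu(da)=\ell(\X)=\Psi_\varrho(\X)$.
\end{proof}

\subsection{The Convex Conjugate}

For a probability measure $\QQ\ll\PP$, write $\varrho^*(\QQ)=\sup_{\X\in L^\infty}(\EE^{\QQ}(\X)-\varrho(\X))$. The conjugate of $V$ can be computed without a measurable selection theorem.

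\begin{proposition}
Let $V$ be globally finite, and let every $\varrho_a$ have the Lebesgue property. For each probability measure $\QQ\ll\PP$, the map $a\mapsto\varrho_a^*(\QQ)$ is measurable and $V^*(\QQ)=\int_A\varrho_a^*(\QQ)\,\mu(da)$.
\end{proposition}

\begin{proof}
Choose $(\Z_k)_{k\ge1}$ in $L^\infty$ containing an $L^2$-dense subset of each ball $\{\|\cdot\|_\infty\le m\}$, $m\in\mathbb{N}$. Fix an admissible $X$, and set
\[
g_0(a)=\EE^{\QQ}(X_a)-\varrho_a(X_a),\qquad g_k(a)=\EE^{\QQ}(\Z_k)-\varrho_a(\Z_k)\quad(k\ge1).
\]
By the Lebesgue property, $\varrho_a^*(\QQ)=\sup_{k\ge0}g_k(a)$. This function is measurable and dominates the integrable function $g_0$. Every admissible $Y$ satisfies $\EE^{\QQ}(I(Y))-R(Y)\le\int_A\varrho_a^*(\QQ)\,\mu(da)$, which gives one inequality.

For the other, give agent $a$ the first of $X_a,\Z_1,\dots,\Z_n$ at which $\max_{0\le k\le n}g_k(a)$ is attained. This allocation is Gelfand integrable, so $V^*(\QQ)\ge\int_A\max_{0\le k\le n}g_k\,d\mu$. Now apply monotone convergence.
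\end{proof}

A convex risk measure $\varrho$ with the Lebesgue property satisfies $\varrho=\sup_{\QQ\ll\PP}(\EE^{\QQ}-\varrho^*(\QQ))$; see \cite[Chapter 4]{follmer}. Under the hypotheses of the proposition, Theorem \ref{thm:main} therefore yields
\[
V(\X)=\sup_{\QQ\ll\PP}\left(\EE^{\QQ}(\X)-\int_A\varrho_a^*(\QQ)\,\mu(da)\right).
\]

\appendix
\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Halving an Allocation}

Let $D$ be a Gelfand integrable allocation. For bounded measurable $s:A\to\mathbb{R}$, the allocation $sD=(s(a)D_a)_{a\in A}$ is also Gelfand integrable. We look for signs $s:A\to\{-1,1\}$ that make $I(sD)$ small. Lemma \ref{lem:approx} serves case (a), and Lemma \ref{lem:exact} serves case (b).

\begin{lemma}\label{lem:approx}
There are signs $s_n$ and a sequence $\W_n\downarrow0$ with $|I(s_nD)|\le\W_n$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ and a dense sequence $(\xi_k)$ in $L^2$. Let $A_k$ consist of the agents for whom $k$ is the first index with $\|D_a-\xi_k\|_2\le\varepsilon$. These sets form a measurable partition of $A$. Split each $A_k$ into halves of equal measure, and let $s$ be $1$ on one half and $-1$ on the other. Put $\Z=I(sD)$. Since $a\mapsto\langle D_a,\Z\rangle$ is integrable and $\int_{A_k}s\,d\mu=0$,
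\[
\|\Z\|_2^2=\int_As(a)\langle D_a,\Z\rangle\,\mu(da)=\sum_k\int_{A_k}s(a)\langle D_a-\xi_k,\Z\rangle\,\mu(da)\le\varepsilon\mu(A)\|\Z\|_2.
\]
We can thus choose signs $s_n$ with $\|I(s_nD)\|_2\le2^{-n}$. For every $H\in L^1$,
\[
\sup_n|\langle I(s_nD),H\rangle|\le\int_A|\langle D_a,H\rangle|\,\mu(da)<\infty,
\]
so $\sup_n\|I(s_nD)\|_\infty<\infty$ by the uniform boundedness principle. The decreasing sequence $\W_n=\sup_{k\ge n}|I(s_kD)|$ therefore lies in $L^\infty$. Its limit is zero, because $\EE^{\PP}(\W_n)\le\sum_{k\ge n}2^{-k}$.
\end{proof}

\begin{lemma}\label{lem:exact}
If $\mu$ is saturated, there is a sign $s$ with $I(sD)=0$.
\end{lemma}

\begin{proof}
The set $K=\{s\in L^\infty(\mu):|s|\le1,\ I(sD)=0\}$ is convex and contains $0$. It is weak-star compact, being the part of the unit ball that annihilates the integrable functions $a\mapsto\langle D_a,H\rangle$, $H\in L^1$. By the Krein--Milman theorem it has an extreme point $s$. It suffices to show that $|s|=1$ almost everywhere.

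If not, $B=\{|s|\le1-\delta\}$ is a coalition for some $\delta>0$. Let $(H_j)$ be dense in $L^1$, and let $\mathscr{C}$ be the $\sigma$-algebra on $B$ generated by the functions $a\mapsto\langle D_a,H_j\rangle$. It is countably generated, so by saturation some measurable $E\subseteq B$ is not equal modulo null sets to a member of $\mathscr{C}$. Put $h=\mathbf{1}_E-\EE(\mathbf{1}_E\mid\mathscr{C})$ on $B$, conditioning under the normalized restriction of $\mu$, and put $h=0$ off $B$. Then $h\ne0$ in $L^\infty(\mu)$, $|h|\le1$, and $\langle I(hD),H_j\rangle=0$ for all $j$. Hence $I(hD)=0$ and $s\pm\delta h\in K$, contradicting extremality.
\end{proof}

\subsection{The Swap}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose $\X\le\Y+c$. Adding $(\X-\Y)/\mu(A)$ to every share turns an admissible allocation of $\Y$ into one of $\X$, and raises the total risk by at most $c$. So $V$ satisfies \eqref{eq:risk} and is a risk measure. In particular $V$ is norm continuous, and convexity will follow from midpoint convexity.

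\emph{Convexity under} (a). Put $\theta=\mathbf{1}_C/\mu(C)$. For $\W\in L^\infty$, the allocation $\theta\W=(\theta(a)\W)_{a\in A}$ has integral $\W$. If $X$ is admissible and $\W_n\downarrow0$, then each $X+\theta\W_n$ is admissible and
\begin{equation}\label{eq:absorb}
R(X+\theta\W_n)\longrightarrow R(X).
\end{equation}
Indeed, $\varrho_a(X_a+\theta(a)\W_n)-\varrho_a(X_a)$ lies between $0$ and $\theta(a)\|\W_1\|_\infty$ and tends to zero for every $a$, so dominated convergence applies.

Let $X$ and $Y$ be admissible allocations of $\X$ and $\Y$. Apply Lemma \ref{lem:approx} to $D=(X-Y)/2$, fix $n$, and set
\[
Z^{\pm}=\frac{X+Y}{2}\pm s_nD+\theta\W_n.
\]
For each agent, $Z_a^+$ and $Z_a^-$ are $X_a+\theta(a)\W_n$ and $Y_a+\theta(a)\W_n$ in some order. In particular, $Z^\pm$ are admissible. Moreover, $I(Z^\pm)\ge(\X+\Y)/2$, since $|I(s_nD)|\le\W_n$. As $V$ is monotone,
\begin{equation}\label{eq:swap}
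2V\Big(\frac{\X+\Y}{2}\Big)\le R(Z^+)+R(Z^-)=R(X+\theta\W_n)+R(Y+\theta\W_n).
\end{equation}
By \eqref{eq:absorb}, the right side tends to $R(X)+R(Y)$. Taking infima over $X$ and $Y$ gives $2V((\X+\Y)/2)\le V(\X)+V(\Y)$.

\emph{Convexity under} (b). Take $s$ from Lemma \ref{lem:exact} and set $Z^\pm=(X+Y)/2\pm sD$. Then \eqref{eq:swap} holds with the terms $\theta\W_n$ deleted, and we again take infima.

\emph{The Lebesgue property under} (a). We use the standard passage from one-sided to two-sided continuity for convex functionals (cf.\ \cite[Chapter 4]{follmer}). Let $(\X_n)$ be bounded in $L^\infty$ and converge in probability to $\X$. Every subsequence has an almost surely convergent subsequence, so we may assume $\X_n\to\X$ almost surely. Then $\W_n=\sup_{k\ge n}|\X_k-\X|\downarrow0$. For each admissible allocation $X$ of $\X$,
\[
V(\X)\le V(\X+\W_n)\le R(X+\theta\W_n)\longrightarrow R(X),
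\]
and so $V(\X+\W_n)\to V(\X)$. Convexity and monotonicity give
\[
2V(\X)-V(\X+\W_n)\le V(\X-\W_n)\le V(\X_n)\le V(\X+\W_n).
\]
Both ends tend to $V(\X)$, and hence so does $V(\X_n)$.
\end{proof}

\end{document}
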